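\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A 2 TeV long-lived coannihilation partner from softly mixed inelastic Dark Matter and its signatures at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter can obtain its relic density from the pair annihilation of a slightly heavier neutral partner, which is then often long-lived. Guo, He, Liu and Wang realized this with a scalar inelastic dark matter model. They set the dark matter--Higgs coupling to zero by hand and found that the high-luminosity LHC is sensitive to partners of up to 500--700 GeV. We construct a renormalizable model with the same Higgs and dark photon portals, in which the dark matter interacts only through one soft mixing term. Partner-partner annihilation then dominates at every loop order, and the partner lifetime is independent of its production rate. We derive analytic lower bounds on the signal at leading order, using published parton luminosities. With the conservative selections, the zero-background assumption and the 2.3-event criterion of the earlier work, at 13 TeV and $3~{\rm ab}^{-1}$, the reach becomes 1.6 TeV for the displaced muon-jet search and 2.0 TeV when the timing search is added. These points give the observed relic density with a Higgs portal coupling of 1.2--1.3 and are allowed by the Run 3 dilepton searches.
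\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:int}

Thermal freeze-out gives a simple explanation of the dark matter (DM) density, $\Omega h^2\simeq0.12$~\cite{Planck}. The couplings it requires are, however, strongly limited by direct detection~\cite{LZ}. Coannihilation~\cite{Griest} avoids this tension, because the annihilation can be carried out by a slightly heavier partner while the DM itself is almost inert. The partner decays back to the DM, and for small coupling or small mass splitting it is a long-lived particle (LLP).

Partners with Standard Model (SM) gauge charges are produced copiously and have been studied in detail~\cite{Nagata,Heisig}. A singlet partner is harder to find. The standard example is inelastic dark matter (iDM)~\cite{TSW} with a dark photon $A'$, whose displaced signatures were studied in Refs.~\cite{IKS,BK}. There one small coupling controls both the annihilation and the decay, which keeps the DM below about 100 GeV.

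Guo, He, Liu and Wang~\cite{GHLW} went beyond this range by letting the partner annihilate in pairs through the Higgs portal and decay through the dark photon. They found that the high-luminosity LHC (HL-LHC) has good sensitivity up to about 500 GeV, with contours extending to about 700 GeV. Two features limit this result. First, the symmetric operator that couples the DM to the Higgs is dropped by hand, and the phases of two symmetry-breaking terms are required to agree. Second, production through an off-shell Higgs falls quickly with mass, and the dark photon cannot replace it, because the product of its couplings must be small to make the partner long-lived.

Later work mapped the relic density and lifetimes of the two-singlet Higgs portal~\cite{DLM}. A recast of an ATLAS search excludes long-lived scalars produced through an off-shell Higgs up to about 230 GeV~\cite{WYW}. Models with a $Z'$ coupled to quarks have also been studied~\cite{Davoli,OkadaSeto}, with benchmark masses of 525--700 GeV in Ref.~\cite{Davoli}. We know of no HL-LHC projection for a singlet coannihilation partner that approaches 2 TeV.

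In this work we remove both limitations with one change. We make the DM neutral under the dark $U(1)$ and let it mix softly with a dark-charged complex scalar. The idea of a sterile state mixing with an active partner is not ours. It appears in coscattering and sterile coannihilation~\cite{DAgnolo}, in inelastic Dirac DM at the MeV--GeV scale~\cite{i2DM}, and in fermionic $Z'$ models~\cite{BL,Revive}. Ref.~\cite{Revive} also notes that $Z'$ decays to partner pairs can give displaced vertices. We use the idea to make the scalar scenario of Ref.~\cite{GHLW} radiatively stable, and we show that the reach then grows by a factor of three to four in mass under the same selections.

No simulation is used. The acceptances are bounded analytically, and the remaining one-dimensional integrals are evaluated with Simpson's rule. Section~\ref{sec:model} presents the model and the partner decays. Section~\ref{sec:excon} treats the existing constraints, Section~\ref{sec:LLP} derives the HL-LHC signal, and Section~\ref{sec:con} gives our conclusions.

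\section{The Model}
\label{sec:model}

The DM is a real scalar $s_1$. It has two real partners $s_2$ and $s_3$ with a common mass $m_2$. We define
\begin{equation}
\delta=m_2-m_1,\qquad \Delta=\delta/m_1,\qquad x=m_1/T .
\end{equation}
Let $\sigma_{ij}$ be the cross section for $s_is_j\to{\rm SM}$. We want $\sigma_{11}$, $\sigma_{12}$ and $\sigma_{13}$ to be negligible. For $\sigma_{22}=\sigma_{33}$, the effective cross section of Ref.~\cite{Griest} is then
\begin{equation}
\sigma_{\rm eff}=F(x)\,(\sigma_{22}+\sigma_{23}),\qquad
F(x)=\frac{2\xi^2}{(1+2\xi)^2},\qquad \xi=(1+\Delta)^{3/2}e^{-x\Delta}.
\label{eq:seff}
\end{equation}

\subsection{Softly mixed inelastic scalar dark matter}

We add to the SM a gauge group $U(1)_D$, two complex scalars $\phi$ and $S$ of unit dark charge, and a neutral real scalar $\hat s_1$. An exact $Z_2$ changes the signs of $S$ and $\hat s_1$. The new terms are
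\begin{align}
\mathcal L={}&-\frac14F'_{\mu\nu}F'^{\mu\nu}-\frac{\epsilon}{2c_w}F'_{\mu\nu}B^{\mu\nu}
+|D_\mu\phi|^2+|D_\mu S|^2-V_0\big(H^\dagger H,|\phi|^2,|S|^2\big)\nonumber\\
&+\frac12(\partial_\mu\hat s_1)^2-\frac12m_0^2\hat s_1^2-\mu\,\hat s_1\,(\phi^*S+\phi S^*).
\label{eq:L}
\end{align}
Here $V_0$ is a general polynomial of degree two in its arguments. It contains
\begin{equation}
V_0\supset m_S^2|S|^2+2\lambda|S|^2\Big(H^\dagger H-\frac{v^2}{2}\Big).
\end{equation}
At $\mu=0$ the field $\hat s_1$ is free and the phase of $S$ is a global symmetry. The only parameter that breaks these properties is $\mu$, which has the dimension of mass.

\emph{The Lagrangian (\ref{eq:L}) is closed under renormalization. In particular, no counterterm $\hat s_1^2H^\dagger H$ is needed at any loop order.} The proof is the usual power counting for soft breaking~\cite{Symanzik}. Every external $\hat s_1$ leg ends on its own $\mu$ vertex. A diagram with $n$ such vertices lowers the superficial degree of divergence by $n$, so its counterterm has dimension at most $4-n$.
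\begin{itemize}
\item For $n=0$ the counterterm contains no $\hat s_1$ and respects the phase symmetry of $S$.
\item For $n=1$ the only gauge-invariant, $Z_2$-even counterterm is the $\mu$ term itself.
\item For $n\ge2$ only the mass terms and the vacuum energy are possible.
\end{itemize}
All of these operators are already in Eq.~(\ref{eq:L}). The same counting shows that an amplitude with $n$ external DM legs is of order $\mu^n$. A phase of $\mu$ can be absorbed in $S$, so no phases have to be aligned.

We now write $\phi=(f+\rho)/\sqrt2$ and $S=(\hat s_2+is_3)/\sqrt2$. The $\mu$ term mixes $\hat s_1$ and $\hat s_2$:
\begin{equation}
\hat s_1=s_1\cos\theta+s_2\sin\theta,\qquad
\hat s_2=s_2\cos\theta-s_1\sin\theta,\qquad
\tan2\theta=\frac{2\mu f}{m_S^2-m_0^2}.
\end{equation}
For small $\theta$ the splitting between $s_2$ and $s_3$ is $\theta^2\delta$, which we neglect.

Let $M$ and $g_D$ be the mass and coupling of the canonically normalized dark photon. Up to terms of order $m_Z^2/M^2$, it couples to the hypercharge current $J_Y$ with strength
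\begin{equation}
g_Y=g'\,\frac{\epsilon/c_w}{\sqrt{1-\epsilon^2/c_w^2}} .
\end{equation}
With $\hat s_2\simeq s_2-\theta s_1$, the relevant interactions are
\begin{equation}
\mathcal L_{\rm int}=-\lambda\big(\hat s_2^2+s_3^2\big)\Big(H^\dagger H-\frac{v^2}{2}\Big)
+g_DA'^\mu\big(\hat s_2\partial_\mu s_3-s_3\partial_\mu\hat s_2\big)+g_YA'_\mu J_Y^\mu .
\label{eq:Lint}
\end{equation}
The partners have unsuppressed couplings, while each DM leg costs a factor $\theta$. Therefore
\begin{equation}
\sigma_{12},\,\sigma_{13}=\mathcal O(\theta^2),\qquad \sigma_{11}=\mathcal O(\theta^4)
\end{equation}
to all orders, which is the hierarchy needed in Eq.~(\ref{eq:seff}).

For the numerical results we take
\begin{equation}
M=2.5\,m_2,\qquad \delta=50~{\rm GeV},\qquad m_\rho=1.5\,m_2 ,
\end{equation}
and set the couplings of $|\phi|^2$ to $H^\dagger H$ and $|S|^2$ to zero at the scale $M$. The field $\rho$ then plays no role. Table~\ref{tab:bench} defines three benchmarks.

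\begin{table}[htb]
\begin{tabular}{c|ccccc|ccc|c}
\hline
 & $m_2$ [TeV] & $M$ [TeV] & $g_D$ & $g_Y$ & $\epsilon$ & $x_f$ & $I$ & $\lambda$ & $\theta$ ($c\tau=15$ cm)\\
\hline
A & 2.0 & 5 & 2 & 0.14 & 0.32 & 25.8 & 0.060 & 1.3 & $3.8\times10^{-3}$\\
B & 1.6 & 4 & 2 & 0.07 & 0.17 & 25.6 & 0.045 & 1.2 & $4.9\times10^{-3}$\\
C & 1.2 & 3 & 1 & 0.028 & 0.07 & 25.4 & 0.028 & 1.1 & $1.4\times10^{-2}$\\
\hline
\end{tabular}
\caption{Benchmarks. The values of $x_f$, $I$ and $\lambda$ follow from the relic density, Eq.~(\ref{eq:relic}). The angle $\theta$ follows from Eq.~(\ref{eq:G3}) and scales as $(c\tau)^{-1/2}$.}
\label{tab:bench}
\end{table}

\subsection{The excited state as a long-lived particle}

The state $s_2$ decays through an off-shell Higgs, mostly to $s_1b\bar b$. We do not use this decay. The state $s_3$ is CP-odd, so Eq.~(\ref{eq:Lint}) contains no $s_1s_3h$ vertex, and it decays as $s_3\to s_1f\bar f$ through the dark photon.

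Integrating out $A'$ gives a contact interaction with $J_Y$. The Higgs part of this current produces an off-shell $Z$. At pair mass $q^2$, a chiral fermion therefore couples with the effective charge
\begin{equation}
Y_f+\frac{g_fm_Z^2}{m_Z^2-q^2}=c_w^2\,(Q_f+\kappa g_f),\qquad
g_f=T_f^3-s_w^2Q_f,\qquad \kappa=\frac{q^2}{c_w^2(m_Z^2-q^2)} .
\end{equation}
For $\delta\ll m_2$, the $\kappa=0$ term gives the known width per lepton flavor~\cite{GHLW}, with an extra factor $\theta^2$:
\begin{equation}
\Gamma_0=\frac{(\theta g_Dg_Yc_w^2)^2\,\delta^5}{60\pi^3M^4},\qquad
\frac{d\Gamma_0}{dq^2}\propto(\delta^2-q^2)^{3/2},\qquad
\frac1{\Gamma_0}\frac{d\Gamma_0}{dE}=\frac{30E^2(\delta-E)^2}{\delta^5}.
\label{eq:G0}
\end{equation}
Here $E$ is the energy of either lepton in the $s_3$ rest frame, where each lepton is isotropic.

Both helicities have the same decay distribution. For $s_w^2=0.231$, summing $(Q_f+\kappa g_f)^2$ over helicities gives $2+0.08\kappa+0.13\kappa^2\ge2$ for a charged lepton. Keeping only $\Gamma_0$ therefore underestimates the leptonic rate at every point of phase space.

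The sum over all fermions except the top is $13.33+3.84\kappa+3.65\kappa^2$. Convexity gives $\kappa\le0.559\,q^2/\delta^2$, and Eq.~(\ref{eq:G0}) gives $\langle q^2\rangle=2\delta^2/7$ and $\langle q^4\rangle=8\delta^4/63$. The averaged sum is thus at most 14.1, or 14.5 after a 5\% QCD correction to the hadronic part. We obtain
\begin{equation}
\frac1\tau\simeq7.2\,\Gamma_0,\qquad B_\ell=\Gamma_0\tau\simeq0.138\quad(\ell=e,\mu).
\label{eq:G3}
\end{equation}
The angle $\theta$ sets the lifetime and drops out of $B_\ell$.

\section{Existing Constraints}
\label{sec:excon}

\textbf{Relic Abundance}:
For $m_2\gg v$, a pair $s_2s_2$ annihilates into each of the four real components of $H$ with amplitude $2\lambda$. Hence
\begin{equation}
\sigma_{22}v=\sigma_{33}v=\frac{\lambda^2}{4\pi m_2^2}.
\end{equation}
We use the standard freeze-out solution~\cite{Griest},
\begin{gather}
\Omega h^2=\frac{1.07\times10^9~{\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,m_{\rm Pl}\,I\,\sigma_{22}v},\qquad
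I=\int_0^1F(x_f/\zeta)\,d\zeta,\nonumber\\
x_f=\ln\frac{0.038\,(1+2\xi)\,m_{\rm Pl}\,m_1F(x_f)\,\sigma_{22}v}{\sqrt{g_*x_f}},
\label{eq:relic}
\end{gather}
with $g_*=95$. For benchmark A and $x_f=25.8$, the integrand at $\zeta=0,\frac14,\frac12,\frac34,1$ is $0$, $0.008$, $0.063$, $0.107$, $0.134$, so $I=0.060$. Then $\Omega h^2=0.12$ requires $\sigma_{22}v=3.2\times10^{-8}~{\rm GeV}^{-2}$, or $\lambda=1.27$. Inserting this value reproduces $x_f=25.8$. The other entries of Table~\ref{tab:bench} follow in the same way.

The channel $s_2s_3\to A'^*\to{\rm SM}$ is $p$-wave. With $R=M/m_2$, $x_2=m_2/T$ and the widths in Eq.~(\ref{eq:widths}), its threshold and pole contributions are
\begin{equation}
\langle\sigma_{23}v\rangle\simeq\frac{12g_D^2\,\Gamma_{\rm SM}/M}{x_2m_2^2(R^2-4)^2}
+\frac{3\,\Gamma_{\rm SM}\Gamma_S}{(\Gamma_{\rm SM}+\Gamma_S)\,m_2^3}(2\pi Rx_2)^{3/2}e^{-(R-2)x_2}.
\end{equation}
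At freeze-out this is $3\times10^{-10}~{\rm GeV}^{-2}$ for A, about 1\% of $\sigma_{22}v$, and it is smaller for B and C. The Higgs portal therefore fixes the relic density. The collider signal below does not depend on $\lambda$, so corrections to Eq.~(\ref{eq:relic}) shift $\lambda$ without changing the reach.
\\

\textbf{Thermalization}:
Eq.~(\ref{eq:seff}) assumes chemical equilibrium among the three states. Order-of-magnitude estimates suffice to check it. Dark photon exchange converts $s_2\leftrightarrow s_3$ at a rate $\sim g_D^2g_Y^2T^5/M^4$. At freeze-out this exceeds the Hubble rate $\mathcal H$ by a factor of $10^5$ or more.

Higgs exchange converts $s_2\leftrightarrow s_1$. Scattering on top quarks alone gives
\begin{equation}
\Gamma_{21}=\frac{n_t\,(2\lambda\theta)^2}{16\pi m_1m_2}
\left\langle\frac{p_t'}{E_t}\,\frac{m_t^2(4m_t^2-t)}{(m_h^2-t)^2}\right\rangle ,
\end{equation}
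where $E_t$ is the initial top energy and $p_t'$ its final momentum. For benchmark A, $T_f\simeq76$ GeV, $n_t\simeq0.5\,T_f^3$ and $|t|\sim(0.4~{\rm TeV})^2$. The bracket is then at least about 0.15, and
\begin{equation}
\Gamma_{21}/\mathcal H\gtrsim5\times10^5\,\frac{50~{\rm cm}}{c\tau}.
\end{equation}
The ratio is larger for B and C. Equilibrium thus holds for $s_3$ decay lengths of hundreds of meters. For comparison, the condition $\epsilon g_D\gtrsim10^{-4}$ of Ref.~\cite{GHLW} means $c\tau\lesssim1.6$ m at $m_2=300$ GeV and $\Delta=0.1$. The difference arises because the DM is now thermalized through a portal that does not contribute to the $s_3$ decay.
\\

\textbf{Indirect Detection}:
Both partners decay long before nucleosynthesis. Today only $s_1s_1$ annihilation remains, with $\sigma_{11}v\sim\theta^4\sigma_{22}v<10^{-31}~{\rm cm^3/s}$, which is unobservable.
\\

\textbf{Direct Detection}:
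Up-scattering is closed for $\delta=50$ GeV. Elastic scattering proceeds through the Higgs coupling $\lambda\theta^2$, with~\cite{Cline}
\begin{equation}
\sigma_{\rm SI}=\frac{\lambda^2\theta^4f_N^2m_N^4}{\pi m_h^4m_1^2}<2\times10^{-51}~{\rm cm}^2
\end{equation}
for $f_N=0.3$ and the angles in Table~\ref{tab:bench}. This is four orders of magnitude below the LZ limit~\cite{LZ}. By Section~\ref{sec:model}, loop corrections carry the same factor $\theta^4$.
\\

\textbf{LHC and Electroweak Precision Test}:
The dark photon widths into $s_2s_3$, all SM states and one lepton flavor are
\begin{equation}
\Gamma_S=\frac{g_D^2\beta^3M}{48\pi},\qquad
\Gamma_{\rm SM}=\frac{41g_Y^2M}{96\pi},\qquad
\Gamma_{\ell\ell}=\frac5{41}\Gamma_{\rm SM},
\label{eq:widths}
\end{equation}
where $\beta=\sqrt{1-4m_2^2/M^2}=0.6$. The total width is below 1\% of $M$. In terms of the quark-antiquark luminosities $w_{u,d}$, the narrow-width cross section is~\cite{PazRoy}
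\begin{equation}
\sigma_{A'}=\frac{\pi g_Y^2}{6s}\Big(\frac{17}{36}w_u+\frac5{36}w_d\Big).
\label{eq:sigA}
\end{equation}

We take two inputs from the literature. The first is Leike's fit for $pp$ collisions~\cite{Leike},
\begin{equation}
w_u\simeq600\,e^{-M/T_0},\qquad T_0=\sqrt s/32,\qquad w_d\simeq w_u/2 ,
\label{eq:lumi}
\end{equation}
which was made for $3<\sqrt s/M<5$. This range contains B and C at $\sqrt s=13$ TeV. The second is the next-to-leading-order cross section of a 5 TeV sequential $Z'$ at 13 TeV, which is 0.7 fb~\cite{FuksRuiz}. We use it to normalize A. For the sequential $Z'$, the combination $13g_Y^2/24$ that results from Eq.~(\ref{eq:sigA}) is replaced by 0.130. Hence
\begin{equation}
\sigma_{A'}=2.91\,g_Y^2,\quad 20.8\,g_Y^2,\quad 243\,g_Y^2~{\rm fb}\qquad\text{for A, B, C}.
\end{equation}
Extrapolating Eq.~(\ref{eq:lumi}) to 5 TeV gives 0.43 fb for the sequential $Z'$, a factor 1.64 below the second input. We include this factor for B and C when checking limits, but not when computing signals.

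The strongest constraint comes from dilepton resonance searches. CMS has analyzed $283~{\rm fb}^{-1}$ at 13.6 TeV together with about $140~{\rm fb}^{-1}$ at 13 TeV~\cite{CMSll}. The ATLAS data set is smaller~\cite{ATLASll}. By Eq.~(\ref{eq:lumi}), the CMS data are equivalent to 585, 539 and $498~{\rm fb}^{-1}$ at 13 TeV for A, B and C. Table~\ref{tab:prod} lists the number $n_{\ell\ell}$ of $ee$ and $\mu\mu$ events produced in these data, before any efficiency. It is below three in each case, so neither search can exclude the benchmarks at 95\% confidence level.

\begin{table}[htb]
\begin{tabular}{c|cccc}
\hline
 & $\sigma_{A'}$ [fb] & ${\rm BR}(A'\to s_2s_3)$ & $\sigma_S=\sigma(pp\to s_2s_3)$ [fb] & $n_{\ell\ell}$\\
\hline
A & 0.0570 & 0.683 & 0.0389 & 2.6\\
B & 0.102 & 0.896 & 0.0911 & 2.3\\
C & 0.191 & 0.931 & 0.178 & 2.6\\
\hline
\end{tabular}
\caption{Production at 13 TeV, and the dilepton yield in the present CMS data.}
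\label{tab:prod}
\end{table}

Below the resonance, the dark photon generates only the oblique parameter $Y=(g_Y/g')^2m_W^2/M^2\le4\times10^{-5}$. This is below the sensitivity of LEP and of present Drell--Yan data~\cite{Farina}. The rates in Table~\ref{tab:prod} are also far below the mono-jet limits. For existing displaced searches, $140~{\rm fb}^{-1}$ contains only 0.8, 1.8 and 3.4 dimuon decays for A, B and C, before any trigger or cut. We have not recast the hadronic displaced-vertex searches.

\section{Long-lived particle signatures of the excited state}
\label{sec:LLP}

\subsection{Production and decay}

The signal is
\begin{equation}
pp\to jA'\to j\,s_2s_3,\qquad s_3\to s_1\ell^+\ell^- .
\end{equation}
Production through the Higgs portal is also present, but we do not count it.

It is useful to see why this channel fails in the model of Ref.~\cite{GHLW}. The resonant rate is proportional to
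\begin{equation}
\frac{\Gamma_{\rm SM}\Gamma_S}{\Gamma_{\rm SM}+\Gamma_S}\le\frac12\sqrt{\Gamma_{\rm SM}\Gamma_S}\propto g_Dg_Y .
\end{equation}
In that model the lifetime fixes $g_Dg_Y$, whereas here it fixes $\theta g_Dg_Y$. Benchmark A comes within 7\% of saturating the inequality. At the same masses and $c\tau=50$ cm, where $\theta=2.1\times10^{-3}$, its rate is therefore at least 400 times the largest resonant rate of the earlier model.

We next bound the fraction $f_j$ of events with a jet of $p_T^j>120$ GeV and $|\eta_j|<2.4$. If the Born cross section is $\bar\sigma\,\delta(\hat s-M^2)$, that for $q\bar q\to A'g$ is~\cite{ESW}
\begin{equation}
\frac{d\hat\sigma}{d\hat t}=\bar\sigma\,\frac{\alpha_sC_F}{2\pi}\,
\frac{\hat t^2+\hat u^2+2M^2\hat s}{\hat s^2\,\hat t\hat u}.
\end{equation}
We omit the $qg$ channel, which only adds events. Since $\hat t+\hat u=M^2-\hat s$, the numerator is at least $(\hat s+M^2)^2/2$.

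Let $k$ and $\hat\eta$ be the gluon energy and rapidity in the partonic frame, and let $z=M^2/\hat s$. Then
\begin{equation}
\frac{d\hat t}{\hat t\hat u}=\frac{2\,d\hat\eta}{\hat s-M^2},\qquad
\frac{d\hat s}{\hat s-M^2}=\frac{2}{1+z}\frac{dk}{k},\qquad
\sqrt{\hat s}=k+\sqrt{k^2+M^2}.
\end{equation}
We assume that the luminosity above $M$ falls with the slope in Eq.~(\ref{eq:lumi}). This extrapolates the fit, in a direction where the comparison at 5 TeV found it too low. It follows that
\begin{equation}
f_j\ge\frac{\alpha_sC_F}{\pi}\int d\hat\eta\int\frac{dk}{k}\,(1+z)\,e^{-(\sqrt{\hat s}-M)/T_0}.
\end{equation}
We keep only $k\le M/4$, where $\sqrt{\hat s}-M\le9k/8$, and use $1+z\ge2\sqrt z\ge2e^{-k/M}$.

The rapidity of the partonic frame cannot exceed $y_m=\ln(\sqrt s/M)$ in magnitude. The integrand is even in $\hat\eta$ and decreases with $|\hat\eta|$, so the worst case for the cut on $\eta_j$ is the endpoint $y_m$. With $1/T_1=1/M+9/(8T_0)$ we obtain
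\begin{equation}
f_j\ge\frac{2\alpha_sC_F}{\pi}\,J,\qquad
J=\int_{-2.4-y_m}^{2.4-y_m}\!d\hat\eta\,
\Big[E_1\Big(\frac{120~{\rm GeV}\cosh\hat\eta}{T_1}\Big)-E_1\Big(\frac{M}{4T_1}\Big)\Big]_+ ,
\label{eq:fj}
\end{equation}
where $E_1$ is the exponential integral and $[\cdot]_+$ is the positive part. We take $\alpha_s=0.1$, its value at a few hundred GeV. The results are in Table~\ref{tab:res}.

\subsection{Generic features of the LLP decays}

We work at leading power in $p_T^j/M$ and $\delta/m_2$. In the $A'$ frame, $s_3$ has speed $\beta=0.6$. Its polar angle $\vartheta$ has the density $\frac34\sin^2\vartheta\,d\cos\vartheta$. If the $A'$ has rapidity $y$, the laboratory four-velocity of $s_3$ is
\begin{equation}
u_T=\tfrac34\sin\vartheta,\qquad
u^0=\tfrac54\cosh y+\tfrac34\cos\vartheta\sinh y,\qquad
u_z=\tfrac54\sinh y+\tfrac34\cos\vartheta\cosh y .
\label{eq:u}
\end{equation}
The proper decay length $L$ is exponentially distributed with mean $c\tau$, and the vertex radius is $r=u_TL$.

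We now bound the probability that one lepton fails each cut. The bounds hold for all $|y|\le y_m$, so the rapidity distribution is not needed.
\\

\textbf{Transverse momentum}:
Boost along the beam until $u_z=0$, and let $s_3$ move along the $x$ axis with $\gamma_T=\sqrt{1+u_T^2}$. In units with $\delta=1$, Eq.~(\ref{eq:G0}) reads
\begin{equation}
dN=\frac{15}{2\pi}\,h(W-b)\,d^2p_T\,d\eta,\qquad W=\gamma_Tp_T\cosh\eta,\qquad b=u_Tp_x .
\end{equation}
Here $h(E)=E(1-E)^2$ for $0\le E\le1$, and $h=0$ for $E>1$. Put $\nu=\gamma_Tp_T\sinh\eta$, so that $d\eta=d\nu/W$ and $W\ge|\nu|$. Averaging over the sign of $p_x$ gives
\begin{equation}
\frac{dN}{d^2p_T}=\frac{15}{\pi}\int_0^\infty d\nu\,\frac{h(W-b)+h(W+b)}{2W}.
\end{equation}
For $W\le1$ the integrand is at most $(1-W)^2+b^2(3-2/W)\le(1-\nu)^2+b^2$. For $W>1$ it is at most $b^2$, and it vanishes beyond $W=1+|b|$. The integral is therefore at most $\frac13+b^2(1+|b|)$. Restoring units,
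\begin{equation}
P_T\equiv P(p_T<p_0)\le5\Big(\frac{p_0}{\delta}\Big)^2\big[1+3b_0^2(1+b_0)\big],\qquad b_0=\frac{3p_0}{4\delta}.
\end{equation}
This gives $P_T\le0.051$ for $p_0=5$ GeV and $P_T\le0.019$ for $p_0=3$ GeV.
\\

\textbf{Pseudo-rapidity}:
In the $A'$ frame the direction of $s_3$ has density $[1-P_2(\cos\vartheta)]/4\pi$. The angle $\alpha$ between the lepton and $s_3$ has density proportional to $(1-\beta\cos\alpha)^{-2}$. By the addition theorem, the lepton direction has density $[1-a_2P_2]/4\pi$, with $a_2=\langle P_2(\cos\alpha)\rangle$.

The expansion of $(1-\beta\cos\alpha)^{-2}$ in powers of $\cos\alpha$ has positive coefficients, so $a_2\ge0$. The rejected cones lie in the region $P_2>0$, where the density is at most isotropic. Thus
\begin{equation}
P_\eta\equiv P(|\eta|>2.4)\le\frac1{1+e^{2(2.4-y_m)}}+\frac1{1+e^{2(2.4+y_m)}} .
\end{equation}

\textbf{Impact parameter}:
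For straight tracks $d_0=r|\sin\varphi|$, where $\varphi$ is the azimuth of the lepton relative to $s_3$. Let $\beta_T=u_T/\gamma_T\le0.6$. Integrating the aberration formula over the polar angle gives the density of $\varphi$ modulo $\pi$:
\begin{equation}
\frac1{\pi\gamma_T^2}\sum_{n\ge0}(2n+1)\frac{(2n)!!}{(2n+1)!!}(\beta_T\cos\varphi)^{2n}
\le\frac{1+u_T\arcsin\beta_T}{\pi}\le\frac{1.483}{\pi}.
\end{equation}
The first inequality is the value of the sum at $\varphi=0$. Therefore $P(|\sin\varphi|<a)\le\min(1,\,0.945\arcsin a)$, and by convexity of $\arcsin$ this is at most $\min(1,\,1.15a)$.

Now set $a=1~{\rm mm}/r$. We average over $\vartheta$ using Jensen's inequality and $\langle1/\sin\vartheta\rangle=3\pi/8$, and then over $L$. The result is
\begin{equation}
P_d\equiv P(d_0<1~{\rm mm})\le1-e^{-\omega}+\omega E_1(\omega)\le\omega\Big[1+\ln\Big(1+\frac1\omega\Big)\Big],\qquad
\omega=\frac{0.181~{\rm cm}}{c\tau}.
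\end{equation}
This gives $P_d\le0.066$ at $c\tau=15$ cm and $P_d\le0.024$ at $c\tau=50$ cm.
\\

\textbf{Time delay}:
The delay of a lepton is measured relative to light sent directly from the interaction point to its hit~\cite{LLW}. By the triangle inequality it is at least the delay accumulated by $s_3$:
\begin{equation}
c\,\Delta t_\ell\ge L\,(u^0-|\vec u\,|)=\frac{L}{u^0+|\vec u\,|}\ge\frac{L}{2u^0}.
\end{equation}
Both leptons thus have $\Delta t_\ell>0.3$ ns whenever $L>L_-\equiv18\,u^0$ cm.

\subsection{The reach at the HL-LHC}

We adopt the two conservative selections of Ref.~\cite{GHLW}, which come from Refs.~\cite{IKS,BK,LLW}. They are the displaced muon-jet (DMJ) selection and the timing selection:
\begin{align}
{\rm DMJ}:\quad&p_T^j>120~{\rm GeV},\quad p_T^\mu>5~{\rm GeV},\quad r<30~{\rm cm},\quad d_0^\mu>1~{\rm mm};\nonumber\\
{\rm Timing}:\quad&p_T^j>120~{\rm GeV},\quad p_T^\ell>3~{\rm GeV},\quad\Delta t_\ell>0.3~{\rm ns},\nonumber\\
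&5~{\rm cm}<r<117~{\rm cm},\quad|z_{\rm vertex}|<304~{\rm cm}.
\end{align}
In both we require $|\eta|<2.4$ for the jet and for each lepton. As in Ref.~\cite{GHLW}, we assume no background, take $\sqrt s=13$ TeV and $\mathcal L=3~{\rm ab}^{-1}$, and define the reach by 2.3 signal events. The yield is
\begin{equation}
N=\mathcal L\,\sigma_S\,f_j\,B_\ell\,(A_\mu+A_e),
\end{equation}
where $A_\ell$ is the acceptance for the decay to flavor $\ell$.

For the DMJ selection $A_e=0$. The cut $r<30$ cm is satisfied whenever $L<40$ cm. Adding the failure probabilities of the two muons gives
\begin{equation}
A_\mu\ge1-e^{-40\,{\rm cm}/c\tau}-2(P_T+P_\eta+P_d).
\end{equation}
At $c\tau=15$ cm this is $A_\mu\ge0.696-2P_\eta$. Table~\ref{tab:res} shows the resulting yields. Benchmarks B and C pass the threshold with this selection alone.

\begin{table}[htb]
\begin{tabular}{c|ccccc|cccc}
\hline
 & $m_2$ [TeV] & $y_m$ & $J$ & $f_j\ge$ & $P_\eta\le$ & selection & $c\tau$ [cm] & $A_\mu+A_e\ge$ & $N\ge$\\
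\hline
C & 1.2 & 1.466 & 1.48 & 0.125 & 0.135 & DMJ & 15 & 0.42 & 3.8\\
B & 1.6 & 1.179 & 1.72 & 0.146 & 0.081 & DMJ & 15 & 0.53 & 2.9\\
A & 2.0 & 0.956 & 1.86 & 0.158 & 0.054 & DMJ & 15 & 0.58 & 1.4\\
A & 2.0 & 0.956 & 1.86 & 0.158 & 0.054 & DMJ or timing & 50 & 0.97 & 2.4\\
\hline
\end{tabular}
\caption{Lower bounds on the signal at 13 TeV with $3~{\rm ab}^{-1}$, within the approximations stated in the text.}
\label{tab:res}
\end{table}

For benchmark A we accept events that pass either selection, and take $c\tau=50$ cm. Here $\cosh y\le1.493$ and $|\sinh y|\le1.108$, so $|u_z|\le2.51$. The outer boundaries of the timing volume are therefore respected for $L<L_+=121$ cm.

For muons, the DMJ selection covers $L<40~{\rm cm}/\sin\vartheta$. Beyond this value $r>5$ cm holds automatically. The Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:u}) gives
\begin{equation}
u^0\sin\vartheta\le\Big(\tfrac{25}{16}\cosh^2y+\tfrac9{16}\sinh^2y\Big)^{1/2}\le2.05 .
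\end{equation}
Hence $L_-\sin\vartheta<37$ cm, and the two selections leave no gap in $L$. It follows that
\begin{equation}
A_\mu\ge1-e^{-L_+/c\tau}-2(0.051+0.054+0.024)\ge0.65 .
\end{equation}

For electrons only the timing selection applies. At fixed $\vartheta$, the window $L_-<L<L_+$ has probability $\Pi=e^{-L_-/c\tau}-e^{-L_+/c\tau}$. Since $\langle L_-\rangle=22.5\cosh y~{\rm cm}\le33.6$ cm, Jensen's inequality gives $\langle\Pi\rangle\ge0.421$. Since $u^0\ge1$, we also have $\Pi\le0.61$ for every $\vartheta$.

Inside the window, $r>5$ cm can fail only for $\sin\vartheta<0.371$, which has probability below 0.008. This condition and the lepton cuts do not depend on $L$. Therefore
\begin{equation}
A_e\ge0.421-0.61\,\big[2(0.019+0.054)+0.008\big]\ge0.32 .
\end{equation}
Combining the two flavors, we find
\begin{equation}
N\ge3000\times0.0389\times0.158\times0.138\times0.97>2.4\qquad\text{at } m_2=2.0~{\rm TeV}.
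\end{equation}
This is our main result. It should be compared with 500--700 GeV in Ref.~\cite{GHLW}.

The margin above 2.3 events is small, but the reach depends only logarithmically on the inputs. When $\Gamma_S\gg\Gamma_{\rm SM}$, the signal scales as $g_Y^2w_u$ and the dilepton rate as $g_Y^4w_u/g_D^2$. At fixed dilepton rate, the signal therefore scales as $g_D\sqrt{w_u}$. Halving the efficiency or $g_D$ lowers the reach in $m_2$ by about $(2T_0/2.5)\ln2\simeq0.2$ TeV. The same scaling shows that lighter partners give larger signals.

At 14 TeV, Eq.~(\ref{eq:lumi}) raises the rate for A by a factor of 2.1, and the DMJ selection alone gives about three events. Each benchmark also predicts a dilepton peak at $M$, with about ten events produced in $3~{\rm ab}^{-1}$ at 13 TeV. This provides an independent test.

\section{Conclusions}
\label{sec:con}

We have constructed a renormalizable scalar model in which partner-partner annihilation through the Higgs portal sets the DM relic density. The DM interacts only through a soft mixing term, so its vanishing Higgs coupling is stable at every loop order and no phases need to be aligned. The mixing angle controls the partner lifetime without affecting its production, and the DM stays in chemical equilibrium for decay lengths of hundreds of meters.

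With the selections and event criterion of Ref.~\cite{GHLW}, the HL-LHC reach for the long-lived partner rises from 500--700 GeV to 1.6 TeV with displaced muons, and to 2.0 TeV when timing is added. Both values use $g_D=2$. For $g_D=1$ and $\epsilon=0.07$, the reach with displaced muons already exceeds 1.2 TeV.

These results have several limits. The bounds hold at leading order, for the quoted luminosities and an ideal detector. The absence of background is taken over from earlier work and needs an experimental study. The production rate depends on $g_Y$ and $g_D$, so a null result would exclude regions of these couplings and not the mass range as a whole. Finally, the model does not explain why $m_1$ and $m_2$ agree to a few percent.

\begin{thebibliography}{99}
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{LZ} LZ Collaboration, arXiv:2410.17036.
\bibitem{Griest} K.~Griest and D.~Seckel, Phys.\ Rev.\ D {\bf 43}, 3191 (1991).
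\bibitem{Nagata} N.~Nagata, H.~Otono and S.~Shirai, arXiv:1506.08206.
\bibitem{Heisig} J.~Heisig, A.~Lessa and L.~M.~D.~Ramos, arXiv:2404.16086.
\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, Phys.\ Rev.\ D {\bf 64}, 043502 (2001).
\bibitem{IKS} E.~Izaguirre, G.~Krnjaic and B.~Shuve, arXiv:1508.03050.
\bibitem{BK} A.~Berlin and F.~Kling, arXiv:1810.01879.
\bibitem{GHLW} J.~Guo, Y.~He, J.~Liu and X.-P.~Wang, arXiv:2111.01164.
\bibitem{DLM} B.~D\'iaz S\'aez, J.~Lahiri and K.~M\"ohling, arXiv:2404.19057.
\bibitem{WYW} L.~Wang, X.~Yu and Z.~S.~Wang, arXiv:2606.01681.
\bibitem{Davoli} A.~Davoli, A.~De Simone, T.~Jacques and V.~Sanz, arXiv:1706.08985.
\bibitem{OkadaSeto} N.~Okada and O.~Seto, arXiv:2409.12754.
\bibitem{DAgnolo} R.~T.~D'Agnolo, D.~Pappadopulo and J.~T.~Ruderman, arXiv:1705.08450; R.~T.~D'Agnolo, C.~Mondino, J.~T.~Ruderman and P.-J.~Wang, arXiv:1803.02901.
\bibitem{i2DM} A.~Filimonova, S.~Junius, L.~Lopez Honorez and S.~Westhoff, arXiv:2201.08409.
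\bibitem{BL} \emph{Conversion-driven dark matter in $U(1)_{B-L}$}, arXiv:2411.06744.
\bibitem{Revive} \emph{Reviving $Z'$ portal dark matter with conversion mechanism}, arXiv:2512.08515.
\bibitem{Symanzik} K.~Symanzik, Commun.\ Math.\ Phys.\ {\bf 16}, 48 (1970).
\bibitem{Cline} J.~M.~Cline, K.~Kainulainen, P.~Scott and C.~Weniger, arXiv:1306.4710.
\bibitem{PazRoy} G.~Paz and J.~Roy, arXiv:1711.02655, Eqs.~(10)--(12).
\bibitem{Leike} A.~Leike, arXiv:hep-ph/9703263, Eqs.~(4)--(7).
\bibitem{FuksRuiz} B.~Fuks and R.~Ruiz, arXiv:1701.05263, Eq.~(2.8).
\bibitem{CMSll} CMS Collaboration, arXiv:2612.24851.
\bibitem{ATLASll} ATLAS Collaboration, arXiv:2607.28334.
\bibitem{Farina} M.~Farina, G.~Panico, D.~Pappadopulo, J.~T.~Ruderman, R.~Torre and A.~Wulzer, arXiv:1609.08157.
\bibitem{ESW} R.~K.~Ellis, W.~J.~Stirling and B.~R.~Webber, \emph{QCD and Collider Physics} (Cambridge University Press, 1996), Ch.~9.
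\bibitem{LLW} J.~Liu, Z.~Liu and L.-T.~Wang, arXiv:1805.05957.
\end{thebibliography}

\end{document}
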